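\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PM}{\mathcal{P}_{\M}}
\newcommand{\bC}{\bar{C}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pmatmed}{\textsf{PMatMed}}
\newcommand{\filter}{\textsf{Filter}}

\title{Priority Matroid Median with Near-Optimal Radius Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
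\maketitle

\begin{abstract}
In Priority Matroid Median one opens an independent set of facilities in a matroid so that every client $j$ has an open facility within its own radius $r_j$. The objective is the sum of the opening and connection costs. An $(\alpha,\beta)$-approximation may stretch the radii by a factor $\alpha$ and pay $\beta$ times the optimum. Bajpai and Chekuri obtained the guarantees $(21,12)$ and $(36,8)$, and conjectured that $(3,O(1))$ is achievable. No $\alpha<3$ is possible unless $\mathrm{P}=\mathrm{NP}$.

We give a $(3+\epsilon,\,5+\epsilon+4/\epsilon)$-approximation for every $\epsilon>0$, and a $(6.17,6.44)$-approximation. Both hold for arbitrary matroids and radii. We also prove the conjecture for partition matroids with any fixed number of parts, with a cost factor that does not depend on that number. Dilation exactly $3$ for general matroids remains open.
\end{abstract}

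\section{Introduction}

A center-based clustering problem asks for a set $S$ of facilities, chosen from a set $\F$, that serves a set $\mC$ of clients well in a metric $d$. In $k$-Median we require $|S|\le k$ and minimize the sum of the distances $d(j,S)=\min_{i\in S}d(i,j)$. Matroid Median \cite{KKNSS} requires instead that $S$ be independent in a matroid on $\F$. It can express, for example, separate quotas for several types of facilities. The case of two types is Red-Blue Median \cite{HKK}.

A small sum of distances promises little to any single client. Priority Matroid Median (\pmatmed), introduced by Bajpai and Chekuri \cite{BC}, therefore gives each client $j$ a radius $r_j$ and demands that $d(j,S)\le r_j$. Deciding feasibility is already NP-hard, so one looks for bicriteria guarantees. An \emph{$(\alpha,\beta)$-approximation} runs in polynomial time and, unless it correctly reports infeasibility, returns an independent set $S$ of cost at most $\beta\cdot\opt$ with $d(j,S)\le\alpha r_j$ for all $j$. Here $\opt$ is the optimum for the original radii. We call $\alpha$ the \emph{dilation}. The problem contains $k$-Supplier, so dilation below $3$ is NP-hard to achieve at any cost \cite{HS}.

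\subsection{Motivation and Related Work}

Client-specific radii go back to Plesn\'ik \cite{Ple}. They received new attention when Jung, Kannan and Lutz \cite{JKL} proposed them as a model of individual fairness. If cost is ignored, dilation $3$ is achievable under any matroid constraint \cite{BCCN}. If the radii are ignored, Swamy \cite{Swa} gives an $8$-approximation, and the iterative rounding method of Krishnaswamy, Li and Sandeep \cite{KLS} gives $7.081$ (stated without opening costs). Etesami \cite{Ete} recently obtained $1+2e\approx6.437$ for data placement, a special case of Matroid Median with a partition matroid.

\smallskip\noindent{\bf Radii and cost together:}
For a cardinality constraint, the work in \cite{MV,CN} was followed by the $(3,7.081+\epsilon)$-approximation of Vakilian and Yal\c{c}{\i}ner \cite{VY}. With opening costs but no constraint on $S$, Dabas, Khuller and Maiti \cite{DKM} give a $(3,1.725)$-approximation.

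The known dilations for matroids are much larger. For uniform radii, Kamiyama \cite{Kam} obtained $(11,16)$, and Bajpai and Chekuri \cite{BC} obtained $(9,8)$ and $(5+8\epsilon,4+2/\epsilon)$.\footnote{We quote the last bound for $\epsilon\le1/2$, the range in which its term $2/\epsilon$ covers the factor $4$ lost in filtering.} For general radii they obtained $(21,12)$ and $(36,8)$, which to our knowledge are still the best bounds. They conjectured that a $(3,O(1))$-approximation exists, and pointed out that this is open already for partition matroids with uniform radii.

\subsection{Results and Techniques}

Our main result shows that constant cost is compatible with every dilation above the hardness threshold. All our algorithms are deterministic.

\begin{theorem}\label{thm:main}
\pmatmed\ has
\begin{enumerate}
\item[(a)] a $(3+\epsilon,\ 5+\epsilon+4/\epsilon)$-approximation for every rational $\epsilon>0$, and
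\item[(b)] a $(6.17,\ 6.44)$-approximation.
\end{enumerate}
Both cost bounds hold against the natural LP relaxation.
\end{theorem}

Part (a) gives, for instance, $(3.63,12)$, $(4,10)$ and $(5,9)$. The two parts together improve every bound of \cite{BC,Kam} quoted above, including those for uniform radii. The cost factor in (b) is also below the factor $7.081$ for Matroid Median without radii.

The proof has two further consequences. The first concerns $\ell_p$ objectives, for which \cite{BC} anticipated a dilation depending on $p$.

\begin{corollary}\label{cor:more}
\begin{enumerate}
\item[(a)] If connection costs are $p$-th powers of distances, for a fixed integer $p\ge1$, there is a $(3+\epsilon,(5+\epsilon+4/\epsilon)^p)$-approximation.
\item[(b)] If all distances and radii are integers and all radii are at most $R$, there is a $(3,4R+10)$-approximation for \pmatmed.
\end{enumerate}
\end{corollary}

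Our second result removes the $\epsilon$, in arbitrary metrics, when the number of quotas is bounded. This includes the priority version of Red-Blue Median. Let $n=|\F|+|\mC|$.

\begin{theorem}\label{thm:part}
For partition matroids with $h$ parts, \pmatmed\ has a $(3,64)$-approximation whose running time is $n^{O(h^3)}$ times a polynomial in the input size.
\end{theorem}

We do not prove the full conjecture: the cost factor in Theorem~\ref{thm:main}(a) grows as $\epsilon\to0$, and Theorem~\ref{thm:part} gives polynomial time only for fixed $h$.

We now describe the ideas. Dilation $3$ is obtained by choosing disjoint balls in order of increasing radius and opening a facility in each. We call these balls \emph{bundles}. To control the cost we start from them and run the iterative rounding of \cite{KLS}. From that work we take the shrinking balls, the auxiliary LP, and the replacement of large bundles by smaller ones.

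What changes is the rule for replacement. We keep the true radii and give a bundle of radius $t$ an allowance $s(t)$. A new bundle may replace an old one only if its diameter plus its own allowance fits within the allowance of the old one. A whole sequence of replacements then adds at most $s(r_j)$ to the guarantee $3r_j$. A linear allowance gives Theorem~\ref{thm:main}(a). A shifted geometric step function gives (b). The random shift is from \cite{KLS}, and the calculation that turns it into the constant $1+2e$ is the one in Etesami's flow-based analysis \cite{Ete}.

For Theorem~\ref{thm:part} no bundle may be replaced. We must then respect three set systems at once: the bundles, small balls that account for the cost, and the parts of the matroid. We view the first two as a bipartite matching problem and the parts as budgets. The patching method of Grandoni, Ravi, Singh and Zenklusen \cite{GRSZ} solves this problem up to $O(h^2)$ errors, and we repair each missed bundle by closing at most $h$ facilities. A guessing step in the style of \cite{LS,KLS} makes all these changes cheap.

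\medskip\noindent{\bf Organization:}
Section~\ref{sec:prelim} sets up the LP and the filtering routine. Section~\ref{sec:main} gives the rounding algorithm and proves Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:more}. Section~\ref{sec:step} proves Theorem~\ref{thm:main}(b), and Section~\ref{sec:part} proves Theorem~\ref{thm:part}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids and Polyhedral Results}

For a vector $z$ and a set $X$ write $z(X)=\sum_{i\in X}z_i$. A matroid $\M$ on $\F$ is given by an independence oracle. The convex hull of its independent sets is
\[
\PM=\{z\in\Rp^{\F} : z(X)\le \mathrm{rank}(X)\text{ for all }X\subseteq\F\}.
\]
An optimal vertex of a linear program over $\PM$ with polynomially many extra constraints can be found in polynomial time. In a \emph{partition matroid}, $\F$ is divided into parts $P_1,\dots,P_h$ with integer quotas $k_1,\dots,k_h$, and $S$ is independent if $|S\cap P_c|\le k_c$ for all $c$. See \cite{Sch} for this background and for the two classical results used in the next proof.

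\begin{fact}\label{fact:int}
If $\A$ is a family of pairwise disjoint subsets of $\F$, then every vertex of
$\Q(\A)=\{z\in\PM : z(A)\ge1\text{ for all }A\in\A\}$ is a $0/1$ vector.
\end{fact}

\begin{proof}
By uncrossing, the rank constraints that are tight at a vertex are spanned by those of a chain. The sets in $\A$ together with all singletons form a laminar family. So the vertex is determined by a system with integer right-hand side whose rows come from two laminar families. Such a matrix is totally unimodular.
\end{proof}

\subsection{Priority Matroid Median and its LP Relaxation}

\begin{definition}[\pmatmed]
An instance consists of a metric $d$ on $\F\cup\mC$, a matroid $\M$ on $\F$, opening costs $f_i\ge0$, and, for each client $j$, a demand $a_j\ge0$ and a radius $r_j\ge0$. All numbers are rational. Among independent sets $S$ with $d(j,S)\le r_j$ for all $j$, we minimize $\cost(S)=f(S)+\sum_j a_jd(j,S)$.
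\end{definition}

We use the relaxation from \cite{BC}:
\begin{align*}
\min\quad&\sum_i f_iy_i+\sum_j a_j\sum_i d(i,j)x_{ij}\\
\text{s.t.}\quad&y\in\PM,\qquad \sum_i x_{ij}=1\ \ \forall j,\qquad 0\le x_{ij}\le y_i\ \ \forall i,j,\qquad x_{ij}=0\ \text{ if }d(i,j)>r_j.
\end{align*}
If it is infeasible, so is the instance. Otherwise let $(x,y)$ be an optimal solution, and define
\[
B(j,t)=\{i\in\F: d(i,j)\le t\},\qquad B^\circ(j,t)=\{i\in\F: d(i,j)<t\},
\]
\[
\rho_j=\min\{t\ge0: y(B(j,t))\ge1\},\qquad \bC_j=\sum_i d(i,j)x_{ij}.
\]
The LP value is $f\cdot y+\sum_ja_j\bC_j\le\opt$. The constraints give $\rho_j\le r_j$, and the triangle inequality gives $\rho_j\le\rho_u+d(j,u)$ for all clients $j,u$. We may assume that each client uses its nearest unit of $y$. Thus
\begin{equation}\label{eq:greedy}
x_{ij}=y_i\ \text{ if }d(i,j)<\rho_j,\qquad x_{ij}=0\ \text{ if }d(i,j)>\rho_j.
\end{equation}

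\subsection{Filtering}

We use the following standard routine \cite{HS,Ple,CGTS} three times. Given a set $J$ of clients and $\lambda:J\to\Rp$, $\filter(J,\lambda)$ scans $J$ in nondecreasing order of $\lambda$. If the current client $j$ is within distance $\lambda(j)$ of an existing center, it is assigned to one such center. Otherwise it becomes a center and is assigned to itself. Let $D(u)$ be the set of clients assigned to $u$. The following properties are immediate.

\begin{fact}\label{fact:filter}
(a) Distinct centers $u,v$ satisfy $d(u,v)>\max\{\lambda(u),\lambda(v)\}$.
(b) If $j\in D(u)$, then $\lambda(u)\le\lambda(j)$ and $d(j,u)\le\lambda(j)$.
\end{fact}

\section{A $(3+\epsilon,\,5+\epsilon+4/\epsilon)$-approximation for Priority Matroid Median}\label{sec:main}

We describe the algorithm for a general allowance function $s$, so that it can be reused in Section~\ref{sec:step}. A second function $\psi$ will bound the detour of a client whose ball is not accepted as a bundle.

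\begin{definition}[admissibility]\label{def:adm}
A pair of nondecreasing functions $s,\psi:\Rp\to\Rp$ is \emph{admissible} if, for all $t,t'\ge0$,
\begin{enumerate}
\item[(i)] $2t+s(t)\le\psi(t)$, and
\item[(ii)] $s(t')<2t+s(t)$ implies $2t'+s(t')\le\psi(t)$.
\end{enumerate}
\end{definition}

Fix an admissible pair and a nondecreasing function $g:\Rp\to\Rp$. The functions we use are rational on rational inputs and computable in polynomial time.

A \emph{bundle} is a ball $B(u,t)$, stored together with its center $u$ and radius $t$. The algorithm keeps a family $\A$ of pairwise disjoint \emph{active} bundles, and a current radius $t_j$ for each client. These determine the auxiliary LP
\begin{equation}\label{eq:aux}
\min\ T(z)\quad\text{s.t.}\quad z\in\Q(\A),\qquad z(B^\circ(j,t_j))\le1\ \ \forall j\in\mC,
\end{equation}
where
\[
T(z)=f\cdot z+\sum_ja_j\Big(\sum_{i\in B^\circ(j,t_j)}z_i\,g(d(i,j))+\big(1-z(B^\circ(j,t_j))\big)\,g(t_j)\Big).
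\]

\begin{algorithm}[ht]
\caption{Rounding $(x,y)$ with allowance $s$}\label{alg}
\begin{algorithmic}[1]
\State {\bf Stage 1.} Run $\filter(\mC,2\rho)$. Set $\A\gets\{B(u,\rho_u): u\text{ is a center}\}$, and $t_j\gets\rho_j$ for all $j$.
\State {\bf Stage 2.} Compute an optimal vertex $z$ of \eqref{eq:aux}.
\While{some client $j$ has $z(B^\circ(j,t_j))=1$}
\State $t_j\gets\max\{d(i,j): i\in B^\circ(j,t_j)\}$\label{ln:shrink}
\If{every active bundle $B(u,t')$ that meets $B(j,t_j)$ has $s(t')\ge2t_j+s(t_j)$}\label{ln:test}
\State Remove those bundles from $\A$, and add $B(j,t_j)$ to $\A$.
\EndIf
\State Compute an optimal vertex $z$ of the updated LP \eqref{eq:aux}.
\EndWhile
\State {\bf Return} $S=\{i: z_i=1\}$.
\end{algorithmic}
\end{algorithm}

\subsection{Stage 1: Choosing the Initial Bundles}

\begin{lemma}\label{lm:init}
After Stage 1 the active bundles are pairwise disjoint, $y$ is feasible for \eqref{eq:aux}, and
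$T(y)=f\cdot y+\sum_ja_j\sum_ix_{ij}\,g(d(i,j))$.
\end{lemma}

\begin{proof}
Distinct centers have $d(u,v)>2\max\{\rho_u,\rho_v\}$, so their bundles are disjoint. The definition of $\rho_j$ gives $y(B(j,\rho_j))\ge1$ and $y(B^\circ(j,\rho_j))<1$, which proves feasibility. By \eqref{eq:greedy}, client $j$ uses all of $y$ inside $B^\circ(j,\rho_j)$ and the rest of its assignment is at distance exactly $\rho_j$. This gives the formula for $T(y)$.
\end{proof}

\subsection{Stage 2: Rounding to an Integral Solution}

\begin{lemma}\label{lm:cost}
Algorithm~\ref{alg} stops after at most $|\F||\mC|$ iterations. Its output $S$ is independent and meets every bundle that is active at the end. The final radii satisfy
\[
f(S)+\sum_ja_j\,g(t_j)\le f\cdot y+\sum_ja_j\sum_ix_{ij}\,g(d(i,j)).
\]
\end{lemma}

\begin{proof}
Consider an iteration in which line~\ref{ln:shrink} lowers $t_j$ from $t$ to $\hat t$. Then $B(j,\hat t)=B^\circ(j,t)$, and this set has $z$-mass exactly $1$. So $z$ satisfies the constraint of the new bundle, if one is added, and $z(B^\circ(j,\hat t))\le1$. Hence $z$ is feasible for the updated LP. The active bundles remain disjoint by construction.

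Both before and after the update, the term of $j$ in $T(z)$ equals $a_j\sum_{i\in B(j,\hat t)}z_i\,g(d(i,j))$. The other terms do not change. So the optimum of \eqref{eq:aux} never increases. Each iteration removes at least one facility from some $B^\circ(j,t_j)$, which bounds the number of iterations.

At the end none of the constraints $z(B^\circ(j,t_j))\le1$ is tight. Therefore $z$ is a vertex of $\Q(\A)$, and it is integral by Fact~\ref{fact:int}. Thus $S$ is independent and meets every active bundle. Also $z(B^\circ(j,t_j))$ is an integer below $1$, so it is $0$ and $T(z)=f(S)+\sum_ja_jg(t_j)$. Lemma~\ref{lm:init} now gives the inequality.
\end{proof}

The next lemma explains the test in line~\ref{ln:test}.

\begin{lemma}\label{lm:reach}
If $B(u,t)$ is active at any time, then $d(u,S)\le t+s(t)$.
\end{lemma}

\begin{proof}
We use induction in reverse order of activation. If the bundle is never removed, then $d(u,S)\le t$. Otherwise it is removed by a later bundle $B(v,t')$ that meets it and has $2t'+s(t')\le s(t)$. Then
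\[
d(u,S)\le d(u,v)+d(v,S)\le(t+t')+(t'+s(t'))\le t+s(t).\qedhere
\]
\end{proof}

\subsection{Cost and Radius Analysis}

\begin{lemma}\label{lm:dist}
Let $j$ be a client with final radius $t_j$. Then
(a) $d(j,S)\le3\rho_j+s(\rho_j)$, and
(b) $d(j,S)\le t_j+\psi(t_j)$.
\end{lemma}

\begin{proof}
Let $j\in D(u)$ in Stage 1. Then $\rho_u\le\rho_j$ and $d(j,u)\le2\rho_j$. Lemma~\ref{lm:reach} gives $d(u,S)\le\rho_u+s(\rho_u)$, and (a) follows because $s$ is nondecreasing.

If $t_j$ was never lowered, (b) follows from (a) and Definition~\ref{def:adm}(i). Otherwise consider the last iteration that lowered it. If $B(j,t_j)$ became active, then $d(j,S)\le t_j+s(t_j)\le t_j+\psi(t_j)$. If not, it met an active bundle $B(v,t')$ with $s(t')<2t_j+s(t_j)$. By Lemma~\ref{lm:reach} and Definition~\ref{def:adm}(ii),
\[
d(j,S)\le(t_j+t')+(t'+s(t'))\le t_j+\psi(t_j).\qedhere
\]
\end{proof}

Taking $g(t)=t+\psi(t)$ and combining Lemmas~\ref{lm:cost} and~\ref{lm:dist} gives the following.

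\begin{theorem}\label{thm:round}
For an admissible pair $(s,\psi)$, Algorithm~\ref{alg} returns an independent set $S$ with $d(j,S)\le3r_j+s(r_j)$ for all $j$ and
\[
\cost(S)\le f\cdot y+\sum_ja_j\bC_j+\sum_ja_j\sum_ix_{ij}\,\psi(d(i,j)).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $s(t)=\epsilon t$ and $\psi(t)=(2+\epsilon)^2t/\epsilon$. Condition (i) is clear. If $\epsilon t'<(2+\epsilon)t$, then $(2+\epsilon)t'<\psi(t)$, which is (ii). Theorem~\ref{thm:round} gives dilation $3+\epsilon$ and cost factor $1+(2+\epsilon)^2/\epsilon=5+\epsilon+4/\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
For (a), solve the LP with $d(i,j)^p$ in the objective. Property \eqref{eq:greedy} may still be assumed. Apply Lemmas~\ref{lm:cost} and~\ref{lm:dist} with the same $s,\psi$ and with $g(t)=(t+\psi(t))^p$.

For (b), take $\epsilon=1/(R+1)$. Then $d(j,S)$ is an integer below $3r_j+1$, and $5+\epsilon+4/\epsilon\le4R+10$.
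\end{proof}

\section{A $(6.17,6.44)$-approximation for Priority Matroid Median}\label{sec:step}

Only the allowance changes in this section. Let $\tau=2.72$, a rational number slightly above $e$. Given a shift $\sigma>0$, call the numbers $\sigma\tau^k$ with $k\in\mathbb{Z}$ \emph{levels}. For $t>0$ let $L(t)$ be the smallest level that is at least $t$, and let $L(0)=0$. Define
\[
s(t)=\frac{2L(t)}{\tau-1},\qquad \psi(t)=\tau s(t).
\]

\begin{lemma}\label{lm:adm}
For every shift, $(s,\psi)$ is admissible and $s(t)\le3.17\,t$.
\end{lemma}

\begin{proof}
We have $2t+s(t)\le2L(t)+s(t)=\tau s(t)$, which is (i). If $s(t')<2t+s(t)$, then $s(t')<\tau s(t)$, that is, $L(t')<\tau L(t)$. Consecutive levels have ratio $\tau$, so $L(t')\le L(t)$. Hence $2t'+s(t')\le\psi(t')\le\psi(t)$, which is (ii). Finally, $L(t)\le\tau t$ and $2\tau/(\tau-1)<3.17$.
\end{proof}

\begin{lemma}\label{lm:shift}
A shift with $\sum_ja_j\sum_ix_{ij}\,\psi(d(i,j))\le5.44\sum_ja_j\bC_j$ can be found in polynomial time.
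\end{lemma}

\begin{proof}
Let $\sigma=\tau^\xi$ with $\xi$ uniform in $[0,1)$. For fixed $t>0$, $\log_\tau(L(t)/t)$ is uniform in $[0,1)$. So $\mathbb{E}[L(t)]=t(\tau-1)/\ln\tau$, and $\mathbb{E}[\psi(t)]=2\tau t/\ln\tau\le5.44\,t$. Thus a suitable shift exists.

We may assume that some $d(i,j)$ is positive. If no positive $d(i,j)$ is a level, decrease $\sigma$ continuously until one is. This does not increase any $L(d(i,j))$. It is therefore enough to try each positive distance $d(i,j)$ as the shift.
\end{proof}

Theorem~\ref{thm:round} and Lemmas~\ref{lm:adm} and~\ref{lm:shift} prove Theorem~\ref{thm:main}(b).

\section{Optimal Radius Guarantee for Partition Matroids with Few Parts}\label{sec:part}

Let $\M$ be a partition matroid with $h$ parts, and put $m=h+3$ and $q=112m^3$. We will open a facility in \emph{every} initial bundle, which gives dilation exactly $3$. Stage 1 tightens the radii. Stage 2 writes the connection cost in terms of disjoint balls called cores, and shows that each core accounts for little of it. Stage 3 rounds with few errors, and Stage 4 repairs them.

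We assume that some demand is positive, since otherwise the set $S_0$ of Stage 2 already has cost at most $\opt$.

\subsection{Stage 1: Tightening the Radii}

Let $S^*$ be an optimal solution. Let $\eta$ be the smallest positive number among $1$, the $f_i$, and the products $a_jd(i,j)$. Every solution has cost $0$ or at least $\eta$. By trying polynomially many values $\eta2^k$, we may assume that we know a number $\Lambda$ with $\opt\le\Lambda\le2\,\opt$ if $\opt>0$, and $\Lambda=\eta$ if $\opt=0$. Put $U=\Lambda/q$.

Let $N(j,t)$ be the set of \emph{clients} within distance $t$ of $j$, and define
\[
\theta_j=\min\{t\ge0 : t\cdot a(N(j,t/2))\ge U\}.
\]
The minimum exists because the left side is nondecreasing, right-continuous and unbounded. Call $j$ \emph{exceptional} if $d(j,S^*)>\theta_j$. Let $X$ be the set of centers produced by \filter\ on the exceptional clients with $\lambda=\theta$.

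\begin{lemma}
$|X|\le2q$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:filter}(a), the sets $N(v,\theta_v/2)$ for $v\in X$ are disjoint. Every client in $N(v,\theta_v/2)$ is at distance more than $\theta_v/2$ from $S^*$. So each of these sets contributes at least $U/2$ to $\opt$, and $\opt\le qU$.
\end{proof}

We guess $X$ and the distances $\delta_v=d(v,S^*)$ for $v\in X$. There are $n^{O(q)}$ possibilities. We then modify the instance as follows.
\begin{itemize}
\item Delete every facility in $B^\circ(v,\delta_v)$, for each $v\in X$.
\item If $d(j,v)\le\theta_j$ for some $v\in X$, pick one such $v$ and replace $r_j$ by $\min\{r_j,\delta_v+\theta_j\}$.
\item For every other client $j$, replace $r_j$ by $\min\{r_j,\theta_j\}$.
\end{itemize}
From now on $(x,y)$, $\rho_j$ and $\bC_j$ refer to the LP of the modified instance.

\begin{lemma}\label{lm:tight}
For the correct guess, the LP value is at most $\opt$, and $\rho_j\le\bC_j+2\theta_j$ for all $j$.
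\end{lemma}

\begin{proof}
No facility of $S^*$ is deleted. Suppose that $j$ picked $v\in X$. Then $d(j,S^*)\le\delta_v+\theta_j$. Every remaining facility is at distance at least $\delta_v-\theta_j$ from $j$, so $\rho_j\le\delta_v+\theta_j\le\bC_j+2\theta_j$.

Any other client $j$ is not exceptional, by Fact~\ref{fact:filter}(b). So $d(j,S^*)\le\theta_j$, and the new radius gives $\rho_j\le\theta_j$. In both cases $S^*$ respects the new radius, so it remains feasible.
\end{proof}

\subsection{Stage 2: Constructing Bundles and Cores}

Let $\A$ be the family of bundles from Stage 1 of Algorithm~\ref{alg}. By Fact~\ref{fact:filter}(b),
\begin{equation}\label{eq:three}
\text{if $S$ meets every bundle, then $d(j,S)\le3\rho_j$ for all $j$.}
\end{equation}
Minimize $f\cdot z$ over $\Q(\A)$ and discard unneeded facilities. By Fact~\ref{fact:int}, this gives an independent set $S_0$ that consists of one facility from each bundle and has $f(S_0)\le f\cdot y$.

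Call a client \emph{concentrated} if $21\bC_j<\rho_j$. For the other clients, \eqref{eq:three} already bounds the connection cost. Run \filter\ on the concentrated clients with $\lambda(j)=4\bC_j$. Let $C$ be the set of centers, and let $D(u)$ now refer to this run. For $u\in C$ define the demand $a'_u=a(D(u))$ and the \emph{core} $K_u=B(u,\rho_u/3)$.

\begin{lemma}\label{lm:core}
The cores are pairwise disjoint. Every $u\in C$ satisfies
\begin{enumerate}
\item[(a)] $y(K_u)<1$ and $\sum_{i\in K_u}y_id(i,u)+3\rho_u(1-y(K_u))\le9\bC_u$;
\item[(b)] $3\rho_ua'_u\le7U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u,v\in C$ be distinct, so that $d(u,v)>4\max\{\bC_u,\bC_v\}$. The balls $B(u,2\bC_u)$ and $B(v,2\bC_v)$ are disjoint, and each has $y$-mass at least $1/2$ by Markov's inequality. Hence $\rho_u\le d(u,v)+2\bC_v<\frac32d(u,v)$, and likewise for $\rho_v$. Both cores thus have radius less than $d(u,v)/2$, and they are disjoint.

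(a) Since $u$ is concentrated, $\rho_u>0$, so $y(K_u)<1$. By \eqref{eq:greedy},
\[
\bC_u\ge\sum_{i\in K_u}y_id(i,u)+\frac{\rho_u}{3}\,(1-y(K_u)).
\]

(b) Lemma~\ref{lm:tight} and $\bC_u<\rho_u/21$ give $\theta_u>\frac{10}{21}\rho_u$. For $j\in D(u)$ we have
\[
d(j,u)\le4\bC_j<\tfrac4{21}\rho_j\le\tfrac4{21}\big(\rho_u+d(j,u)\big),
\]
so $d(j,u)<\frac4{17}\rho_u$. Put $t=\frac8{17}\rho_u$. Then $D(u)\subseteq N(u,t/2)$, and $t<\theta_u$ because $\frac8{17}<\frac{10}{21}$. The definition of $\theta_u$ gives $t\,a'_u<U$. Hence $3\rho_ua'_u<\frac{51}{8}U<7U$.
\end{proof}

With the convention $d(u,\emptyset)=\infty$, our proxy for the cost is
\[
H(S)=f(S)+\sum_{u\in C}a'_u\min\{3\rho_u,\ d(u,S\cap K_u)\}.
\]
Adding a facility $i$ to $S$ raises $H$ by at most $f_i$. By Lemma~\ref{lm:core}, removing a facility raises it by at most $7U$.

\subsection{Stage 3: Rounding with Few Errors}

We use a theorem of Stromquist and Woodall.

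\begin{theorem}[\cite{SW}]\label{thm:sw}
Let $\mu_1,\dots,\mu_k$ be nonatomic probability measures on a compact interval, and let $\alpha\in[0,1]$. There is a union $J$ of at most $k$ intervals with $\mu_l(J)=\alpha$ for all $l$.
\end{theorem}

The next lemma is a form of the patching argument of \cite{GRSZ}. We include a proof of the version that we need.

\begin{lemma}\label{lm:patch}
Let $z$ be a fractional matching in a bipartite multigraph with edge set $E$, and let $w_1,\dots,w_m\in\Rp^E$. In time $|E|^{O(m)}$ times a polynomial in the input size, one can find a matching $M$ with
\[
w_l\cdot z-8m^2\|w_l\|_\infty\le w_l(M)\le w_l\cdot z\qquad\text{for }l=1,\dots,m.
\]
\end{lemma}

\begin{proof}
We first show how to merge two matchings $M',M''$. Given $\alpha\in[0,1]$, we find a matching $M$ with
\begin{equation}\label{eq:merge}
0\le\alpha w_l(M')+(1-\alpha)w_l(M'')-w_l(M)\le8m\|w_l\|_\infty\qquad\text{for all }l.
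\end{equation}
List the edges of $M'\triangle M''$ as $e_1,\dots,e_r$, one path or cycle at a time, following each in order. Associate $e_k$ with the interval $I_k=[k-1,k]$. For each $l$ define two measures on $[0,r]$. The first has density $w_l(e_k)$ on $I_k$ if $e_k\in M'$, and density $0$ otherwise. The second is defined in the same way from $M''$.

Apply Theorem~\ref{thm:sw} to the normalizations of the nonzero measures. We get a set $J$ that holds an $\alpha$ fraction of each of the $2m$ measures. We may take $J$ to be a union of disjoint closed intervals of positive length, with at most $4m$ endpoints in total.

Give $e_k$ the value $|I_k\cap J|$ if $e_k\in M'$, and $|I_k\setminus J|$ if $e_k\in M''$, where $|\cdot|$ denotes length. Give the edges of $M'\cap M''$ the value $1$. This vector has $w_l$-weight exactly $\alpha w_l(M')+(1-\alpha)w_l(M'')$. To obtain $M$, keep only the edges of value $1$, and then discard the later edge of every pair that shares a vertex. An edge of positive value can be lost in three ways.
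\begin{itemize}
\item Its value is fractional. Then an endpoint of $J$ lies in the interior of its interval.
\item It is the later of two consecutive edges of a path or cycle, both of value $1$. Then the integer point between their intervals is an endpoint of $J$.
\item It is the last edge of a cycle whose first and last edges both have value $1$. Then an endpoint of $J$ lies in the interior of the segment occupied by that cycle.
\end{itemize}
The first two cases together account for at most $4m$ edges, and so does the third. This proves \eqref{eq:merge}. The matching $M$ depends only on which integer point or open unit interval contains each endpoint of $J$. So we can list $|E|^{O(m)}$ candidates and select a matching that satisfies \eqref{eq:merge}.

Now write $z$ as a convex combination of matchings. By Carath\'eodory's theorem, a convex combination of at most $m+1$ of them has the same $m$ weights as $z$. Both steps take polynomial time. Repeatedly merge two of these matchings in proportion to their coefficients, and give the result the sum of the two coefficients. Each merge lowers the average $w_l$-weight by an amount between $0$ and $8m\|w_l\|_\infty$. After at most $m$ merges a single matching remains.
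\end{proof}

\begin{lemma}\label{lm:sone}
We can find an independent set $S_1$ that misses at most $8m^2$ bundles and satisfies
\[
H(S_1)\le f\cdot y+9\sum_{u\in C}a'_u\bC_u+56m^2U.
\]
\end{lemma}

\begin{proof}
Build a bipartite multigraph. On the left there is a vertex for each core, and a private vertex for each facility that lies in no core. On the right there is a vertex for each bundle, and a private vertex for every facility.

Facility $i$ has an edge from its left vertex to its private right vertex. If $i$ lies in a bundle $A$, it has a second edge from its left vertex to $A$, of value $y_i/y(A)$. The first edge receives the rest of $y_i$. By Lemma~\ref{lm:core} these values form a fractional matching, and it saturates every bundle.

Let $b_i=a'_u(3\rho_u-d(i,u))$ for $i\in K_u$, and $b_i=0$ outside the cores. Then $0\le b_i\le7U$. Apply Lemma~\ref{lm:patch} with $m=h+3$ weight functions: the indicators of the $h$ parts, the vector $f$, the vector $b$, and the indicator of the edges that end in a bundle. For all but the last, an edge takes the weight of its facility.

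The matching uses at most one edge of each facility. Let $S_1$ be the set of facilities that it uses. The upper bounds of Lemma~\ref{lm:patch} give $|S_1\cap P_c|\le y(P_c)\le k_c$ and $f(S_1)\le f\cdot y$. The lower bounds show that at most $8m^2$ bundles are missed and that $b(S_1)\ge b\cdot y-56m^2U$. Since $S_1$ has at most one facility in each core,
\[
H(S_1)=f(S_1)+\sum_{u\in C}3\rho_ua'_u-b(S_1).
\]
Finally, $\sum_u3\rho_ua'_u-b\cdot y\le9\sum_ua'_u\bC_u$ by Lemma~\ref{lm:core}(a).
\end{proof}

\subsection{Stage 4: Repairing the Missed Bundles}

\begin{lemma}\label{lm:repair}
In polynomial time we can find an independent set $S\subseteq S_0\cup S_1$ that meets every bundle and has $|S_1\setminus S|\le8m^2h$.
\end{lemma}

\begin{proof}
Start with $S=S_1$, and \emph{mark} one facility of $S$ in each bundle that $S$ meets. We show how to give one more bundle a marked facility, while keeping $S$ independent, adding only facilities of $S_0$, and removing at most $h$ facilities. At most $8m^2$ such steps are needed.

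Let $A_0$ be a bundle with no marked facility, and let $c_0$ be the part that contains its $S_0$-facility. Form a digraph on the parts. It has an arc $c\to c'$ whenever some bundle has its marked facility in part $c$ and its $S_0$-facility in part $c'$. Let $Z$ be the set of parts reachable from $c_0$.

Suppose that every $c\in Z$ contains $k_c$ marked facilities. The bundles of these facilities, and also $A_0$, have their $S_0$-facilities in parts of $Z$. Then $S_0$ has more than $\sum_{c\in Z}k_c$ facilities in those parts, which contradicts its independence. So there is a simple path $c_0,\dots,c_p$, with $p\le h-1$, such that part $c_p$ has fewer than $k_{c_p}$ marked facilities.

Let $A_1,\dots,A_p$ be bundles that give the arcs of this path. They are distinct, because their marked facilities lie in distinct parts. Remove these $p$ marked facilities from $S$. Then add and mark the $S_0$-facilities of $A_0,\dots,A_p$. Only part $c_p$ can gain a facility, and it gains at most one. If it now exceeds its quota, it contains an unmarked facility, which we remove. In total at most $p+1\le h$ facilities are removed.
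\end{proof}

\subsection{Cost and Radius Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Run Stages 2--4 for every guess whose LP is feasible, and return the cheapest output. If there is no such guess, the instance is infeasible by Lemma~\ref{lm:tight}. The running time is as claimed, since $q=O(h^3)$. Every output is independent and meets all its bundles. Stage 1 only lowers radii, so every output has dilation at most $3$ by \eqref{eq:three}.

Let $S$ be the output for the correct guess. Lemmas~\ref{lm:sone} and~\ref{lm:repair} give
\[
H(S)\le H(S_1)+f(S_0)+8m^2h\cdot7U\le2f\cdot y+9\sum_{u\in C}a'_u\bC_u+56m^2(h+1)U.
\]
The last term is at most $\Lambda/2$, by the choice of $q$. By \eqref{eq:three} we also have $f(S)+\sum_{u\in C}a'_ud(u,S)\le H(S)$.

A concentrated client $j\in D(u)$ has $\bC_u\le\bC_j$ and $d(j,S)\le4\bC_j+d(u,S)$. Any other client has $d(j,S)\le3\rho_j\le63\bC_j$. Therefore
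\[
\cost(S)\le2f\cdot y+13\sum_{j\text{ concentrated}}a_j\bC_j+63\sum_{j\text{ not concentrated}}a_j\bC_j+\frac\Lambda2\le63\,\opt+\frac\Lambda2.
\]
If $\opt>0$, this is at most $64\,\opt$. If $\opt=0$, it is less than $\eta$, so $\cost(S)=0$.
\end{proof}

\begin{remark}
The bound on $h$ is used twice: it limits the number of budgets in Lemma~\ref{lm:patch}, and the length of the paths in Lemma~\ref{lm:repair}. Algorithm~\ref{alg} needs neither bound, but a replacement can move the facility of a bundle slightly outside that bundle, and this is the source of its $\epsilon$. Whether both limitations can be avoided at once is the remaining part of the conjecture in \cite{BC}.
\end{remark}

\end{document}
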